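\documentclass[leqno,10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}

\begin{document}

\title[]{The Cauchy problem for the membrane shape equation\\ in geodesic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Jensen, Musso and Nicolodi on the geometric
Cauchy problem for the membrane shape equation. In geodesic parallel coordinates, the
immersion and its mean curvature satisfy two explicit equations in Cauchy--Kovalevskaya
form, and these replace the exterior differential system of the original proof.
The argument also applies when the initial curve is not a curvature line or contains
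umbilic points.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A vesicle is a closed lipid bilayer, thin enough to be modeled by a surface in $\R^3$.
In the theory of Canham \cite{Can}, Helfrich \cite{Hel} and Evans \cite{Ev}, its
equilibrium shapes are the critical points of a bending energy, quadratic in the
principal curvatures $a$ and $c$, at fixed area and enclosed volume. They satisfy the
{\em membrane shape equation} \cite{OYH}
\[
 \Delta H + 2H(H^2-K) = C_1H + C_2K + C_3 .
\]
Here $H=(a+c)/2$, $K=ac$, $\Delta$ is the Laplacian of the induced metric, and the
$C_i$ are physical constants, all of which vanish for Willmore surfaces. We consider,
more generally, the equation
\begin{equation}\label{shape-eq}
 \Delta H=\Phi(a,c),
\end{equation}
where $\Phi$ is real analytic and symmetric.

\vskip0.1cm
Our purpose is to give an elementary proof of the following theorem of Jensen, Musso
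and Nicolodi \cite[Theorem 1]{JMN}. An immersion $f(x,y)$ is always oriented by
$n=f_x\times f_y/\|f_x\times f_y\|$. It is called {\em principal} if $(x,y)$ are
curvature line coordinates, that is,
\begin{equation}\label{principal}
 f_x\cdot f_y=0,\qquad n_x=-af_x,\qquad n_y=-cf_y .
\end{equation}

\begin{thm}\label{main-thm}
Let $\alpha:J\to\R^3$ be a real analytic unit-speed curve on an open interval, with
Frenet frame $(T,N,B)$, curvature $\kappa\neq0$ and torsion $\tau$. Fix $x_0\in J$ and
$W_0=\cos a_0\,N(x_0)+\sin a_0\,B(x_0)$. Let $h,h^W:J\to\R$ be real analytic, with
\begin{equation}\label{ineq}
 h+\kappa\sin s<0,\qquad\text{where}\quad s(x)=a_0-\int_{x_0}^x\tau(v)\,dv .
\end{equation}
Then some open neighborhood $\Sigma\subset\R^2$ of $J\times\{0\}$ carries a real
analytic principal immersion $f:\Sigma\to\R^3$ such that:
\begin{enumerate}
\item $\Delta H=\Phi(a,c)$;
\item $f(x,0)=\alpha(x)$;
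\item $f_y(x_0,0)=W_0$, so that $T(x_0)$ and $W_0$ span the tangent plane at $f(x_0,0)$;
\item $\alpha$ is a curvature line of $f$;
\item $H(x,0)=h(x)$ and $H_y(x,0)=h^W(x)$.
\end{enumerate}
It can be chosen {\em normalized}, in the sense that $\|f_y(x_0,y)\|=1$.

Moreover, if $\hat f:\hat\Sigma\to\R^3$ is any smooth principal immersion satisfying
{\rm(1)--(5)}, then $f(x,y)=\hat f(x,\rho(y))$ near $J\times\{0\}$, for some change of
parameter $\rho$. If $\hat f$ is real analytic and normalized, then $\hat f=f$ on the
component of $\Sigma\cap\hat\Sigma$ containing $J\times\{0\}$. In particular,
$f(\Sigma\cap\hat\Sigma)=\hat f(\Sigma\cap\hat\Sigma)$ when $\Sigma\cap\hat\Sigma$ is
connected.
\end{thm}

In \cite{JMN}, condition (3) mentions only the tangent plane, and uniqueness is stated
as the equality $f(\Sigma\cap\hat\Sigma)=\hat f(\Sigma\cap\hat\Sigma)$. This equality
presupposes a convention on the coordinate $y$, since without one it fails even for a
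round cylinder (Section \ref{ss:norm}). We have therefore made the conventions explicit.
The proof in \cite{JMN} uses a slightly different one, and Remark \ref{r:gauge}
establishes the theorem in that form as well.

\vskip0.1cm
The original proof prolongs the structure equations of a surface to a Pfaffian system
on a 16-dimensional manifold, computes its polar spaces, lifts $\alpha$ to an integral
curve, and applies the Cartan--K\"ahler theorem; see also the survey \cite{MMN}. We know
of no earlier proof by another method. For Willmore surfaces, Brander and Wang
\cite{BW} solved a Bj\"orling problem, umbilic points included, by means of loop groups.
For second order equations it is customary to apply the Cauchy--Kovalevskaya theorem
directly to the immersion, as Bueno \cite{Bu} does in conformal coordinates for surfaces
of prescribed mean curvature.

\vskip0.1cm
We do the same for the fourth order equation \eqref{shape-eq}. We take $H$ as a second
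unknown and let the points of $\alpha$ move along geodesics of the surface to be found.
Their acceleration is then normal and is determined by $H$, while the second derivative
of $H$ is determined by \eqref{shape-eq}. The resulting system is determined and
explicit, so there is nothing to prolong and no involutivity to check. Curvature line
coordinates are introduced afterwards by two ordinary differential equations.

\vskip0.1cm
The ingredients are not new. Capovilla, Guven and Rojas \cite{CGR} described membranes
as evolving space curves, in a Hamiltonian formalism, and noted that the tangential
acceleration is a gauge freedom. Our formula \eqref{accel} is their expression for the
mean curvature with unit lapse and zero shift. The combination of geodesic coordinates
with the Cauchy--Kovalevskaya theorem is classical in the isometric embedding problem
\cite{Ja}. From \cite{JMN} we take the use of Bishop's parallel frame \cite{Bishop}
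along $\alpha$ and the flow along the second principal direction. No result of
\cite{JMN} is assumed.

\vskip0.1cm
Section \ref{s:background} collects the classical facts we need.
Section \ref{s:system} writes down the evolution system and solves it.
Section \ref{s:principal} passes to curvature line coordinates.
Theorem \ref{main-thm} is proved in Section \ref{s:proof}, and
Section \ref{s:ex} contains examples.

\section{Background material}\label{s:background}

We call $J\times\{0\}$ the {\em axis}. A {\em strip} is a neighborhood of the axis which
is a union of rectangles $I\times(-\varepsilon,\varepsilon)$, where $I\subset J$ is an
open interval containing $x_0$. A strip is connected, and so are its horizontal and
vertical slices. Every neighborhood of the axis contains a strip, and we shrink strips
without comment. Analytic means real analytic.

\subsection{Geodesic parallel coordinates}

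For an immersion $g(x,t)$ put
\begin{equation}\label{ELM}
 n=\frac{g_x\times g_t}{\|g_x\times g_t\|},\qquad E=g_x\cdot g_x,\qquad
 L=g_{xx}\cdot n,\qquad M=g_{xt}\cdot n .
\end{equation}

\begin{lemma}\label{l:geod}
Let $g$ be an immersion of a strip, with $g_x$ and $g_t$ orthonormal along the axis.
Suppose that $g_{tt}$ is everywhere normal, that is, the $t$-lines are geodesics. Then
\begin{gather}
 g_{tt}=(2H-L/E)\,n,\label{accel}\\
 \{a,c\}=\Big\{H\pm\sqrt{(H-L/E)^2+M^2/E}\Big\},\label{ac}\\
 \Delta u=u_{tt}+\frac{u_{xx}}{E}-\frac{E_xu_x}{2E^2}+\frac{E_tu_t}{2E}
 \quad\text{for every function }u.\label{lap}
\end{gather}
\end{lemma}

\begin{proof}
Since $(g_t\cdot g_t)_t=2g_t\cdot g_{tt}=0$, we have $g_t\cdot g_t=1$. Hence
$(g_x\cdot g_t)_t=\frac12(g_t\cdot g_t)_x+g_x\cdot g_{tt}=0$, and $g_x\cdot g_t=0$.
So the metric is $E\,dx^2+dt^2$, whose Laplacian is \eqref{lap}. In the orthonormal
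basis $g_x/\sqrt E$, $g_t$, the shape operator has matrix
\[
 \begin{pmatrix} L/E & M/\sqrt E\\ M/\sqrt E & g_{tt}\cdot n\end{pmatrix}.
\]
Its trace is $2H$, which gives \eqref{accel}, and its eigenvalues are then \eqref{ac}.
\end{proof}

\subsection{The Cauchy--Kovalevskaya theorem}

We use the following case of the theorem \cite[\S2]{Pet}.

\begin{thm}\label{CK}
Let $U_0,U_1:J\to\R^m$ be analytic, and let $\mathcal R$ be an $\R^m$-valued function,
analytic near the curve $(U_0,U_0',U_1,U_0'',U_1')$. Then the problem
\[
 U_{tt}=\mathcal R(U,U_x,U_t,U_{xx},U_{xt}),\qquad U(x,0)=U_0(x),\quad U_t(x,0)=U_1(x)
\]
has an analytic solution on a strip, and any two analytic solutions agree on a strip.
\end{thm}

The theorem is usually stated near one point of the axis. The local solutions, taken on
small rectangles centered on the axis, agree on overlaps by uniqueness and so define a
single solution.

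\section{The evolution system of lipid bilayer membranes}\label{s:system}

In this section $\alpha:J\to\R^3$ is any analytic unit-speed curve, $T=\alpha'$, $W$ is
any analytic unit vector field along $\alpha$ orthogonal to $T$, and $h,h_1:J\to\R$ are
any analytic functions.

\begin{defn}\label{d:sol}
A {\em solution with data} $(\alpha,W,h,h_1)$ is an immersion $f$ of a neighborhood of
the axis which satisfies \eqref{shape-eq} and, along the axis,
\[
 f=\alpha,\qquad n=T\times W,\qquad H=h,\qquad dH(w)=h_1,
\]
where $w$ is the vector field along the axis with $df(w)=W$.
\end{defn}

Lemma \ref{l:geod} suggests the following system for a map $g$ into $\R^3$ and a
function $u$:
\begin{equation}\label{system}
\begin{cases}
 g_{tt}=(2u-L/E)\,n,\\[4pt]
 u_{tt}=\Phi\big(u+\sqrt D,\,u-\sqrt D\big)-\dfrac{u_{xx}}{E}+\dfrac{E_xu_x}{2E^2}
        -\dfrac{E_tu_t}{2E},
\end{cases}
\end{equation}
where $n,E,L,M$ are given by \eqref{ELM} and $D=(u-L/E)^2+M^2/E$. The initial
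conditions are
\begin{equation}\label{initial}
 g=\alpha,\qquad g_t=W,\qquad u=h,\qquad u_t=h_1\qquad\text{at }t=0 .
\end{equation}

\begin{thm}\label{t:cauchy}
For any data $(\alpha,W,h,h_1)$ there is an analytic solution $g$ with $g_t=W$ along the
axis. If $\hat f$ is any analytic solution with the same data, then $g=\hat f\circ\psi$
on a strip, where $\psi$ is a local diffeomorphism fixing the axis pointwise.
\end{thm}

\begin{proof}
Since $E_x=2g_x\cdot g_{xx}$ and $E_t=2g_x\cdot g_{xt}$, the right-hand sides of
\eqref{system} depend only on $g_x,g_t,g_{xx},g_{xt},u,u_x,u_t,u_{xx}$. They are analytic
wherever $g_x\times g_t\neq0$. This includes the points where $D=0$, because
$\Phi(u+r,u-r)$ is even in $r$, so that its power series at $r=0$ is a series in $r^2$.
As $T\times W\neq0$, Theorem \ref{CK} gives a unique analytic solution $(g,u)$ of
\eqref{system} and \eqref{initial}, with $g$ an immersion.

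By the first equation $g_{tt}$ is normal, so Lemma \ref{l:geod} applies. Comparison with
\eqref{accel} gives $u=H$. By \eqref{ac} and \eqref{lap}, the second equation now reads
$\Delta H=\Phi(a,c)$. Thus $g$ is a solution with the given data.

Given $\hat f$, let $t\mapsto\psi(x,t)$ be the geodesic of its induced metric which
leaves $(x,0)$ with velocity $w$. The map $\psi$ is analytic and fixes the axis. Since
$w$ is transverse to the axis, $\psi$ is a local diffeomorphism on a strip. The
immersion $\hat g=\hat f\circ\psi$ has $\hat g_x=T$ and $\hat g_t=W$ along the axis, so
it has the same orientation as $\hat f$, and its $t$-lines are geodesics. By
Lemma \ref{l:geod}, $\hat g$ and its mean curvature solve \eqref{system} and
\eqref{initial}. Hence $\hat g=g$.
\end{proof}

\section{Principal coordinates}\label{s:principal}

Curvature line coordinates exist near every non-umbilic point. We need them along the
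whole axis.

\begin{lemma}\label{l:coord}
Let $g(x,t)$ be an analytic immersion of a strip. Suppose that, along the axis, $g_x$
and $g_t$ are orthonormal principal vectors with distinct principal curvatures. Then
there is an analytic local diffeomorphism $\varphi$ of a strip, fixing the axis
pointwise, such that $f=g\circ\varphi$ is principal and normalized, and
$f_y(x_0,0)=g_t(x_0,0)$.
\end{lemma}

\begin{proof}
There are no umbilics near the axis, so $\partial_t$ extends from the axis to an analytic
unit principal vector field on a strip. Let $\Theta(x,z)$ be the point reached from
$(x,0)$ by following this field for time $z$. Then $\Theta$ is a local diffeomorphism on
a strip, and the $z$-lines of $G=g\circ\Theta$ are unit-speed curvature lines.

Put $F=G_x\cdot G_z$, and let $\zeta(x,y)$ solve the ordinary differential equation
\[
 \zeta_x=-F(x,\zeta),\qquad \zeta(x_0,y)=y .
\]
Since $F(x,0)=0$, the solution for $y=0$ is $\zeta=0$ and exists on all of $J$. Hence
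$\zeta$ is defined and analytic on a strip. Also $\zeta_y>0$, because $\zeta_y$ solves a
linear homogeneous equation in $x$ and equals $1$ at $x_0$. Set
$\varphi(x,y)=\Theta(x,\zeta(x,y))$. Then $f_y=\zeta_yG_z$ is a principal vector, and
$f_x=G_x-FG_z$ is orthogonal to it, hence principal too. On the line $x=x_0$ we have
$f_y=G_z$, which gives the remaining assertions.
\end{proof}

\section{The proof of Theorem \ref{main-thm}}\label{s:proof}

Given the data of Theorem \ref{main-thm}, put
\[
 W=\cos s\,N+\sin s\,B,\qquad V=T\times W,\qquad \fa=-\kappa\sin s,\qquad \fc=2h-\fa .
\]
Then $W(x_0)=W_0$, and \eqref{ineq} says that $\fa>\fc$. Since $s'=-\tau$, the Frenet
equations give
\begin{equation}\label{bishop}
 W'=-\kappa\cos s\;T,\qquad V'=-\fa\,T .
\end{equation}
To interpret condition (5) we need the length of $f_y$ along the axis. It turns out to be
\[
 \lambda(x)=\exp\int_{x_0}^x\frac{\fc'(v)}{\fa(v)-\fc(v)}\,dv .
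\]

\begin{lemma}\label{l:axis}
Let $f$ be a smooth principal immersion satisfying {\rm(2)}, {\rm(3)} and $H(x,0)=h(x)$.
Then $n=V$ and $f_y=\lambda W$ along the axis.
\end{lemma}

\begin{proof}
Along the axis, $n_x$ and $W'$ are multiples of $T$, so $(n\cdot W)'=0$. As $n=V$ at
$x_0$, it follows that $n=V$ on the whole axis. Hence $f_y=\mu W$ there, with $\mu>0$ and
$\mu(x_0)=1$. By \eqref{bishop} we also have $a=\fa$ and $c=2h-a=\fc$. From
\eqref{principal} and $n_{xy}=n_{yx}$ we get the Codazzi equation
$(a-c)f_{xy}=c_xf_y-a_yf_x$. Its inner product with $f_y$ gives
$(\fa-\fc)\mu'=\fc'\mu$ along the axis, so $\mu=\lambda$.
\end{proof}

\subsection{Existence}

Let $g$ be the solution with data $(\alpha,W,h,h^W/\lambda)$ given by
Theorem \ref{t:cauchy}. Along the axis $n_x=V'=-\fa\,g_x$. So $g_x=T$ and $g_t=W$ are
principal vectors, with curvatures $\fa>\fc$. Lemma \ref{l:coord} yields a normalized
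principal immersion $f=g\circ\varphi$, with the same orientation as $g$. It satisfies
(1)--(4) and $H(x,0)=h$. By Lemma \ref{l:axis}, $f_y=\lambda W$ along the axis, so
$H_y(x,0)=\lambda\,dH(w)=h^W$.

\subsection{Uniqueness}

Let $\hat f$ be an analytic principal immersion satisfying (1)--(5). By
Lemma \ref{l:axis}, it is a solution with data $(\alpha,W,h,h^W/\lambda)$. By
Theorem \ref{t:cauchy}, $f=\hat f\circ\sigma$ on a strip free of umbilics, where
$\sigma=\psi\circ\varphi$ is a local diffeomorphism fixing the axis.

The coordinate directions are the principal directions of both $f$ and $\hat f$, so
$d\sigma$ either preserves or interchanges them. It preserves them along the axis, hence
on the whole strip. Therefore $\sigma(x,y)=(x,\rho(y))$ with $\rho(0)=0$, and
\[
 f_y(x_0,y)=\rho'(y)\,\hat f_y(x_0,\rho(y)).
\]
Condition (3) gives $\rho'(0)=1$. If $\hat f$ is normalized, then $\rho'=1$ everywhere,
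so $\hat f=f$ near the axis. By analyticity this equality extends to the component of
$\Sigma\cap\hat\Sigma$ containing the axis.

Finally, suppose that $\hat f$ is only smooth. Write the surface locally as the graph of
a function $v$, with induced metric $\gamma$. Then \eqref{shape-eq} is an analytic
fourth order equation for $v$. Its principal symbol is a positive multiple of
$(\gamma^{ij}\xi_i\xi_j)^2$, so it is elliptic. Smooth solutions of analytic elliptic
equations are analytic \cite{Mo}, so the surface is analytic. The map $\hat g$ in the
proof of Theorem \ref{t:cauchy} is formed by the geodesics of this surface issuing from
$\alpha$ in the direction $W$, and is therefore analytic too. Hence $\hat g=g$ again,
and $f(x,y)=\hat f(x,\rho(y))$ follows as before. The proof is complete. \qed

\begin{remark}\label{r:gauge}
The map actually constructed in \cite[\S5]{JMN} is the one called $G$ in the proof of
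Lemma \ref{l:coord}. Its second coordinate is arc length on the curvature lines
orthogonal to $\alpha$, so that $h^W$ is the derivative of $H$ in the direction $W$. By
Lemma \ref{l:axis}, this map cannot satisfy \eqref{principal} unless $\fc$ is constant.

To obtain Theorem \ref{main-thm} in this form, take the data $(\alpha,W,h,h^W)$ and stop
the proof of Lemma \ref{l:coord} at $G$. For uniqueness, let $\hat G$ satisfy (1)--(5)
and have as $y$-lines unit-speed curvature lines orthogonal to $\alpha$. The first step
in the proof of Lemma \ref{l:axis} uses only (2)--(4), and gives $n=V$ and $\hat G_y=W$
along the axis. Hence $G=\hat G\circ\sigma$ as above. Here $\sigma$ fixes the axis and
preserves the unit principal field $\partial_y$, so it is the identity, and $\hat G=G$
near the axis.
\end{remark}

\section{Examples}\label{s:ex}

\subsection{Cylinders}

Let $\alpha$ be an analytic plane curve, $W$ a constant unit normal to its plane, and
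$T'=\fa\,T\times W$. For $g=\alpha+tW$ and $u=\fa/2$ we have $E=1$, $L=\fa$ and $M=0$.
The system \eqref{system} reduces to
\[
 \fa''=2\Phi(\fa,0),
\]
which is the equation of the cylindrical membranes studied in \cite[\S6]{JMN}. The
rulings through the inflection points of $\alpha$ consist of umbilics, so
Theorem \ref{main-thm} reaches only the parts of the cylinder between them.
Theorem \ref{t:cauchy} has no such restriction. It determines the cylinder along its
entire directrix from the data $(\alpha,W,\fa/2,0)$.

\subsection{The role of the normalizations}\label{ss:norm}

Take $\Phi=0$, $J=(0,\pi)$, $\alpha(x)=(\cos x,\sin x,0)$, $a_0=-\pi/2$, $h=1/2$ and
$h^W=0$. On $\hat\Sigma=J\times(-1,1)$, the two principal immersions
\[
 \hat f_1=(\cos x,\sin x,-y),\qquad \hat f_2=(\cos x,\sin x,-y-y^3)
\]
satisfy (1)--(5). For every neighborhood $\Sigma$ of the axis, the sets
$\hat f_1(\Sigma\cap\hat\Sigma)$ and $\hat f_2(\Sigma\cap\hat\Sigma)$ are different: the
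suprema of the absolute value of the third coordinate on them are $m$ and $m+m^3$, for
some $m>0$. So no $f$ has the same image as both, and equality of images requires a
normalization of $y$.

The length of $f_y(x_0,0)$ must also be fixed. If $f$ solves the problem with $h^W/2$ in
place of $h^W$, then $f(x,2y)$ has the prescribed tangent plane and satisfies (1), (2),
(4) and (5) for $h^W$. But its derivative $dH(w)$ is $h^W/(2\lambda)$ rather than
$h^W/\lambda$, so it differs from the surface of Theorem \ref{main-thm} unless $h^W=0$.

\begin{thebibliography}{99}

\bibitem{Bishop}
R.~L. Bishop, \emph{There is more than one way to frame a curve},
Amer. Math. Monthly \textbf{82} (1975), 246--251.

\bibitem{BW}
D.~Brander and P.~Wang, \emph{On the Bj\"orling problem for Willmore surfaces},
J. Differential Geom. \textbf{108} (2018), 411--457; arXiv:1409.3953.

\bibitem{Bu}
A.~Bueno, \emph{The Bj\"orling problem for prescribed mean curvature surfaces in $\R^3$},
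arXiv:1805.02251.

\bibitem{Can}
P.~B. Canham, \emph{The minimum energy of bending as a possible explanation of the
biconcave shape of the human red blood cell}, J. Theoret. Biol. \textbf{26} (1970), 61--81.

\bibitem{CGR}
R.~Capovilla, J.~Guven and E.~Rojas, \emph{Hamilton's equations for a fluid membrane},
J. Phys. A \textbf{38} (2005); arXiv:cond-mat/0505631.

\bibitem{Ev}
E.~A. Evans, \emph{Bending resistance and chemically induced moments in membrane
bilayers}, Biophys. J. \textbf{14} (1974), 923--931.

\bibitem{Hel}
W.~Helfrich, \emph{Elastic properties of lipid bilayers: theory and possible
experiments}, Z. Naturforsch. C \textbf{28} (1973), 693--703.

\bibitem{Ja}
M.~Janet, \emph{Sur la possibilit\'e de plonger un espace riemannien donn\'e dans un
espace euclidien}, Ann. Soc. Polon. Math. \textbf{5} (1926), 38--43.

\bibitem{JMN}
G.~R. Jensen, E.~Musso and L.~Nicolodi, \emph{The geometric Cauchy problem for the
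membrane shape equation}, J. Phys. A \textbf{47} (2014), 495201; arXiv:1406.5981.

\bibitem{MMN}
J.~M. Manzano, E.~Musso and L.~Nicolodi, \emph{Bj\"orling type problems for elastic
surfaces}, Rend. Semin. Mat. Univ. Politec. Torino \textbf{74} (2016), no.~1, 213--233.

\bibitem{Mo}
C.~B. Morrey, Jr., \emph{On the analyticity of the solutions of analytic non-linear
elliptic systems of partial differential equations. I. Analyticity in the interior},
Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem{OYH}
Z.-C. Ou-Yang and W.~Helfrich, \emph{Bending energy of vesicle membranes: general
expressions for the first, second, and third variation of the shape energy and
applications to spheres and cylinders}, Phys. Rev. A \textbf{39} (1989), 5280--5288.

\bibitem{Pet}
I.~G. Petrovsky, \emph{Lectures on Partial Differential Equations},
Interscience, New York, 1954.

\end{thebibliography}

\end{document}
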